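# The power of linear programming for valued CSPs: a characterization by lattice identities

Claude

*Autonomous unpublished manuscript*

**Abstract**

A finite-valued constraint language is a set of rational cost functions on a finite domain. Kolmogorov proved that if one symmetric operation of arity at least two occurs in a fractional polymorphism of such a language, then symmetric operations of all arities occur. Consequently the *basic linear programming relaxation* (BLP) solves the language.

We prove that the same hypothesis forces *every* system of height-one identities that can be satisfied by compositions of min and max. In particular, it forces totally symmetric operations of all arities. The result is best possible, since the minimum cut language satisfies no other such system.

The main tool is a theorem about ordinary CSPs: on a finite domain, a majority operation together with symmetric operations already yields all these identities. It follows that a finite core structure has caterpillar duality if and only if it has a majority polymorphism and is solved by BLP.

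## 1 Introduction

A *valued constraint satisfaction problem* (VCSP) asks for the minimum of a sum of cost functions taken from a fixed *language* $\Gamma$. When all costs are finite, the power of the basic LP relaxation is known. Thapper and Živný [16] showed that BLP is exact precisely when $\Gamma$ has symmetric fractional polymorphisms of all arities. Kolmogorov [12] showed that a single symmetric operation in the support of a fractional polymorphism is enough. All remaining finite-valued languages are NP-hard [17].

The model example is submodular minimization, whose fractional polymorphisms are built from min and max. Other tractable languages look quite different. They need not be submodular on any lattice [10, 11], and their sets of minimizers need not be closed under any semilattice operation (Example 18). It is therefore natural to ask how much of the algebra of min and max is present in every tractable language.

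Kolmogorov's theorem is a partial answer: the identities that express symmetry are always present. Our **main contribution** is the complete answer for *height-one identities*, those in which operation symbols are not nested. Under the hypothesis of [12], the operations in the fractional polymorphisms of $\Gamma$ satisfy every such system that the two-element lattice satisfies, and no other system is forced. We also determine exactly which systems can serve as a test for solvability by BLP.

**Related work** The results of [12, 16] are developed further in [13]. Height-one identities were put at the centre of the algebraic theory of CSPs in [4].

For ordinary CSPs, symmetric polymorphisms of all arities characterize solvability by BLP [14], and totally symmetric ones characterize solvability by arc consistency [9]. The first condition is strictly weaker, as Kun observed (see [6]). Stronger than both is *caterpillar duality*, which Carvalho, Dalmau and Krokhin [5] characterized by lattice operations. Majority polymorphisms are known to give bounded pathwidth duality [7]. Near-unanimity operations of unspecified arity arise in the study of constant-factor approximation [8].

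The closest analogue of our algebraic theorem is due to Meyer and Starke [15]. They showed that a quasi Maltsev operation, together with symmetric operations of all arities, yields all height-one identities of the idempotent Boolean operations.

Our proof uses the theorem of [12]. It also borrows the analysis of two-element sets of minimizers from [17], the idea of absorption from Barto and Kozik [3], and standard arguments about Green's relations in finite semigroups.

## 2 Background and statement of the results

Fix a finite domain $D$. A *finite-valued language* $\Gamma$ is a set of functions $f:D^n\to\mathbb Q$ of arbitrary arities. An *instance* is a finite sum of functions from $\Gamma$, each applied to some of the variables. BLP *solves* $\Gamma$ if its value equals the minimum of every instance. We need only the algebraic description of this property given below; the linear program itself can be found in [13].

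**Fractional polymorphisms** An $m$-ary *fractional polymorphism* of $\Gamma$ is a probability distribution $\omega$ on operations $g:D^m\to D$ such that every $n$-ary $f\in\Gamma$ satisfies

$$\sum_g\omega(g)\,f(g(x^1,\dots,x^m))\le\frac1m\sum_{i=1}^m f(x^i)\qquad\forall x^1,\dots,x^m\in D^n. \tag{1}$$

Here $g$ acts coordinatewise. We also say that $\Gamma$ *admits* $\omega$. We write $\operatorname{supp}(\Gamma)$ for the union of the supports of all fractional polymorphisms of $\Gamma$. By (1), these operations preserve the set of minimizers of every instance. The language is a *core* if all unary operations in $\operatorname{supp}(\Gamma)$ are injective.

An operation is *symmetric* if its value depends only on the multiset of its arguments, and *totally symmetric* if it depends only on their set. It is *idempotent* if $g(x,\dots,x)=x$. A *majority* operation satisfies $g(x,x,y)=g(x,y,x)=g(y,x,x)=x$. A fractional polymorphism is symmetric or idempotent if all operations in its support are.

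**Theorem 1** ([12, 16]). *For a finite-valued language $\Gamma$ the following are equivalent.*

*(i) BLP solves $\Gamma$.*

*(ii) $\operatorname{supp}(\Gamma)$ contains a symmetric operation of some arity $k\ge2$.*

*(iii) $\operatorname{supp}(\Gamma)$ contains symmetric operations of all arities.*

*(iv) $\Gamma$ admits symmetric fractional polymorphisms of all arities.*

**Height-one identities** For an $m$-ary operation $g$ and a map $\pi:[m]\to[k]$, let $g^\pi(x_1,\dots,x_k)=g(x_{\pi(1)},\dots,x_{\pi(m)})$.

**Definition 2.** *A* height-one identity *is a formal equation $g^\pi=h^\sigma$. A system $\Sigma$ of such identities* holds in *a set of operations if its symbols can be interpreted in that set so that all the equations are true. A map $\xi$ between sets of operations is* minor-preserving *if it preserves arities and $\xi(g^\pi)=\xi(g)^\pi$ for all $g$ and $\pi$.*

A minor-preserving map carries every system that holds in its source to its target.

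Let $\mathcal L$ be the set of operations on $\{0,1\}$ that can be composed from $\min$ and $\max$. These are exactly the monotone non-constant Boolean functions. Our main result strengthens the implication (ii)$\Rightarrow$(iii).

**Theorem 3.** *Let $\Gamma$ be a finite-valued language such that $\operatorname{supp}(\Gamma)$ contains a symmetric operation of some arity $k\ge2$. Then there is a minor-preserving map $\xi:\mathcal L\to\operatorname{supp}(\Gamma)$. If $\Gamma$ is a core, all operations $\xi(t)$ can be chosen idempotent.*

For example, the image of the $m$-ary minimum is totally symmetric for every $m$. The conclusion cannot be enlarged.

**Corollary 4.** *Let $\Sigma$ be a system of height-one identities.*

*(a) $\Sigma$ holds in $\operatorname{supp}(\Gamma)$ for every finite-valued $\Gamma$ solved by BLP if and only if $\Sigma$ holds in $\mathcal L$.*

*(b) The finite-valued languages $\Gamma$ for which $\Sigma$ holds in $\operatorname{supp}(\Gamma)$ are exactly those solved by BLP if and only if $\Sigma$ holds in $\mathcal L$ but not in the set of projections on $\{0,1\}$.*

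Section 4 proves the corollary and shows by examples that the restrictions in our theorems are needed.

**Clones and caterpillar duality** A *clone* is a set of operations that contains the projections and is closed under composition. Most of our work goes into the following statement, which does not mention costs.

**Theorem 5.** *Let $\mathcal C$ be a clone of idempotent operations on a finite set $D$. There is a minor-preserving map $\mathcal L\to\mathcal C$ if and only if $\mathcal C$ contains a majority operation and symmetric operations of arities $2,\dots,|D|$.*

Its consequences for ordinary CSPs are given in section 5.

## 3 Proof of theorem 3

We begin with a standard reduction to cores (cf. [10, 17]).

**Lemma 6.** *(a) Every finite-valued $\Gamma$ admits a unary fractional polymorphism $\nu$ whose operations all map $D$ into a set $D'$ such that the restriction $\Gamma'$ of $\Gamma$ to $D'$ is a core.*

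*(b) If a real-valued function $f$ admits a unary fractional polymorphism supported on permutations, then $f(g(x))=f(x)$ for all $x$ and each of these permutations $g$.*

*Proof.* (a) Choose $D'$ minimal such that some unary fractional polymorphism $\nu$ maps into it. Suppose that $\Gamma'$ admits a unary $\nu'$ with a non-injective $g$ in its support. Draw $g_1,g_2,\dots$ independently from $\nu'$, and stop at the first time $T$ with $g_T=g$.

For $f\in\Gamma'$, the sequence $f(g_t\cdots g_1(x))$ is a bounded supermartingale. Hence the distribution of $g_T\cdots g_1$ is a fractional polymorphism of $\Gamma'$. It maps into $g(D')\subsetneq D'$, so composing it with $\nu$ contradicts minimality.

(b) The two sides of $\mathbb E f(g(x))\le f(x)$ have the same sum over $x$, so equality holds for all $x$. Therefore
$$\sum_x\mathbb E\,[f(g(x))-f(x)]^2=2\sum_x f(x)^2-2\sum_x f(x)\,\mathbb E f(g(x))=0.\qquad\square$$

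Composition with $\nu$, on the outputs or on the inputs, transfers fractional polymorphisms between $\Gamma$ and $\Gamma'$ and preserves symmetry. For a fixed $h$ in the support of $\nu$ we thus get minor-preserving maps

$$\begin{aligned}\operatorname{supp}(\Gamma)\to\operatorname{supp}(\Gamma')&:\quad g\mapsto (h\circ g)|_{D'},\\ \operatorname{supp}(\Gamma')\to\operatorname{supp}(\Gamma)&:\quad g\mapsto g(h(\cdot),\dots,h(\cdot)).\end{aligned} \tag{2}$$

So we may assume that $\Gamma$ is a core. For $g\in\operatorname{supp}(\Gamma)$, the operation $\hat g(x)=g(x,\dots,x)$ also lies in $\operatorname{supp}(\Gamma)$ and is therefore a permutation. By Lemma 6(b), the minor-preserving map

$$g\mapsto\hat g^{-1}\circ g \tag{3}$$

turns every fractional polymorphism into an idempotent one.

By Theorem 1 we can now fix idempotent symmetric fractional polymorphisms $\omega_k$ of $\Gamma$ of arities $2\le k\le\max(2,|D|)$. Let $\Phi\supseteq\Gamma$ be the set of all real-valued cost functions that admit all these $\omega_k$.

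By (1), $\Phi$ is closed under nonnegative linear combinations, substitution of variables, and minimization over variables. By idempotence it is also closed under fixing a variable to a constant. Its members of any given arity form a polyhedral cone. Put
$$\mathcal C=\operatorname{supp}(\Phi)\subseteq\operatorname{supp}(\Gamma).$$

### 3.1 Proof overview: main theorems

The first step is the following.

**Theorem 7.** *$\mathcal C$ is a clone of idempotent operations and contains a majority operation.*

Since $\mathcal C$ contains the supports of the $\omega_k$, Theorems 5 and 7 together imply Theorem 3.

The second step concerns an arbitrary idempotent clone $\mathcal C$ on $D$ with a majority operation $\operatorname{maj}$ and symmetric operations of arities $2,\dots,|D|$. A subset of $D^n$ is *invariant* if it is closed under $\mathcal C$.

For nonempty invariant sets $H\subseteq B$, write $H\lhd_1B$ if $\operatorname{maj}(x,y,z)\in H$ whenever $x,y,z\in B$ and at least two of them lie in $H$. Let $\lhd$ be the transitive closure of $\lhd_1$. Note that $B\lhd B$, and $\{b\}\lhd B$ for all $b\in B$.

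For binary relations we write $PQ$ for composition from left to right and $P^*$ for the reverse. The first projection of $P$ is $\operatorname{dom}P$. For a set $Z$ we put
$$PZ=\{a\mid (a,b)\in P\text{ for some }b\in Z\}.$$

A *network* is a finite directed multigraph with a nonempty invariant set $B_v\subseteq D$ at each vertex $v$ and an invariant relation $R\subseteq B_v\times B_w$ on each arc from $v$ to $w$. With every such arc it contains an arc from $w$ to $v$ carrying $R^*$.

A *link* from $v$ to $w$ is the composition of the relations along a walk from $v$ to $w$. The empty walk at $v$ gives the identity relation on $B_v$. A link is regarded as a relation together with its two endpoints, so there are finitely many links.

**Theorem 8.** *Suppose that a network has the following properties.*

*(N1) Every link is nonempty.*

*(N2) For every arc $R$ from $v$ to $w$ and every $b\in B_w$, either $R\{b\}=\emptyset$ or $R\{b\}\lhd B_v$.*

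*Then there are elements $c(v)\in B_v$ such that $(c(v),c(w))\in R$ for every arc $R$ from $v$ to $w$.*

Let us deduce Theorem 5. Necessity follows by taking the images of the ternary median and of the minima. For sufficiency we use the free structure of $\mathcal L$ (cf. [2, 5]).

For a finite set $X$, let $\mathcal L(X)$ be the set of upward closed families $\mathcal A\subseteq2^X$ with $X\in\mathcal A$ and $\emptyset\notin\mathcal A$. For $\pi:X\to Y$ put
$$\pi\mathcal A=\{S\subseteq Y\mid\pi^{-1}(S)\in\mathcal A\}\in\mathcal L(Y).$$
An $m$-ary $t\in\mathcal L$ corresponds to the family $\mathcal A_t\in\mathcal L([m])$ of sets on whose indicator vectors it equals 1. Then $\mathcal A_{t^\pi}=\pi\mathcal A_t$.

Take $\mathcal L(D)$ as the vertex set. For a vertex $v$, let $B_v$ be the smallest invariant set that includes all minimal members of $v$. Thus $S\in v$ implies $S\cap B_v\in v$. For every nonempty invariant $E\subseteq D^2$, with coordinate maps $\pi_1,\pi_2:E\to D$, and every $\mathcal A\in\mathcal L(E)$, add an arc
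$$\text{from }v=\pi_1\mathcal A\text{ to }w=\pi_2\mathcal A\text{ carrying }R=E\cap(B_v\times B_w).$$

To check (N1), let $S\in w$ with $S\subseteq B_w$. Since $\pi_2^{-1}(S)\subseteq\pi_1^{-1}(ES)$, we have $ES\in v$. Hence $RS=ES\cap B_v\in v$. By induction, every link $P$ from $v$ to $w$ satisfies $PB_w\in v$, so it is nonempty.

To check (N2), note that the minimal members of $v$ lie in the invariant set $\pi_1(E)$. Hence $B_v\subseteq\pi_1(E)$. Let $a,a'\in R\{b\}$ and $a''\in B_v$, and choose $b''$ with $(a'',b'')\in E$. Applying $\operatorname{maj}$ to $(a,b),(a',b),(a'',b'')$ in any order gives a pair in $E\cap(B_v\times\{b\})$. The set $R\{b\}$ is invariant by idempotence, so $R\{b\}\lhd_1B_v$.

Let $c$ be given by Theorem 8. For an $m$-ary $t\in\mathcal L$ and a tuple $a:[m]\to D$, define
$$\xi(t)(a)=c(a\mathcal A_t).$$
Then $\xi(t^\pi)(a)=\xi(t)(a\circ\pi)$, so $\xi$ is minor-preserving.

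Given $m$ pairs from an invariant relation $E$, view them as a map $p:[m]\to E$. The arc defined by $p\mathcal A_t$ shows that $\xi(t)$ sends these pairs into $E$. So $\xi(t)$ preserves all invariant binary relations. By the Baker–Pixley theorem [1], a clone on a finite set with a majority operation contains every operation that preserves its invariant binary relations. Hence $\xi(t)\in\mathcal C$, which proves Theorem 5.

Theorems 7 and 8 are proved in sections 3.2 and 3.3.

### 3.2 Proof of theorem 7

A labeling of the variable set $D^m$ is the same thing as an $m$-ary operation. Let $e_1,\dots,e_m$ be the projections. The next lemma is a form of the usual duality between supports and minimizers (cf. [17, 18]).

**Lemma 9.** *For every $m$ there is $F_m\in\Phi$ with variable set $D^m$ such that $\{e_1,\dots,e_m\}\subseteq\arg\min F_m\subseteq\mathcal C$.*

*Proof.* Let $G_1,\dots,G_r$ generate the cone of functions in $\Phi$ on this variable set. Define a matrix by
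$$A_{jg}=G_j(g)-\frac1m\sum_iG_j(e_i).$$
By Tucker's theorem [19], for any real matrix $A$ there are vectors $\rho,\lambda\ge0$ with $A\rho\le0$, $A^\top\lambda\ge0$, and $\rho+A^\top\lambda>0$ in every coordinate.

Put $F_m=\sum_j\lambda_jG_j$. Then
$$F_m(g)-\frac1m\sum_iF_m(e_i)=(A^\top\lambda)_g\ge0.$$
So all projections are minimizers, and every minimizer $g$ has $\rho_g>0$. For $f\in\Phi$, each function $g\mapsto f(g(x^1,\dots,x^m))$ belongs to the cone. Hence $A\rho\le0$ says that $\rho$, once normalized, is a fractional polymorphism of $\Phi$. $\square$

Operations in $\mathcal C$ preserve $\arg\min f$ for all $f\in\Phi$. Conversely, an operation $g$ with this property satisfies $g=g(e_1,\dots,e_m)\in\arg\min F_m\subseteq\mathcal C$. So $\mathcal C$ is the set of all operations preserving these relations, and is a clone.

Let $g\in\mathcal C$ be unary. As $\Gamma$ is a core, Lemma 6(b) shows that $g$ leaves every $f\in\Phi$ unchanged. Since variables can be fixed, this remains true when $g$ is applied to a single coordinate. Suppose that $g(a)=b\ne a$. Then the non-injective map that sends $a$ to $b$ and fixes all other labels leaves every $f$ unchanged, contradicting that $\Gamma$ is a core.

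Thus $g$ is the identity, and all operations of $\mathcal C$ are idempotent. It also follows that, for each $a\in D$, the function
$$u_a(b)=\min\{F_1(g)\mid g(a)=b\}$$
belongs to $\Phi$ and has $a$ as its only minimizer.

Call $S\subseteq D$ *closed* if $S=\arg\min u$ for some unary $u\in\Phi$. An *edge* is a closed set with two elements. We can confine a variable to a closed set by adding a large multiple of such a $u$.

**Lemma 10.** *Let $S$ be closed, let $u\in\Phi$ be unary, and suppose that $a\in S$ does not minimize $u$ on $S$. Then there is an edge $\{a,b\}\subseteq S$ with $u(b)<u(a)$.*

*Proof.* Let $N=\{b\in S\mid u(b)<u(a)\}$. For $b\in N$ consider the linear functional
$$q_b(p)=\frac{p(b)-p(a)}{u(a)-u(b)}\qquad(p\in\mathbb R^D).$$
Suppose that $b,b'\in N$ are distinct and $u(b)\ge u(b')$. If $q_b(p)=q_{b'}(p)$, then $p(b)$ is a convex combination of $p(a)$ and $p(b')$. This is impossible for $p=u_b$.

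So for small generic $\varepsilon_b>0$, the function $p=u_a+\sum_{b\in N}\varepsilon_bu_b$ has unique minimizer $a$, and the numbers $q_b(p)$ are distinct. Let $\lambda=q_b(p)>0$ be the least of them. The minimizers of $p+\lambda u$ on $S$ are exactly $a$ and $b$. $\square$

Fix a symmetric binary operation $s\in\mathcal C$. It preserves each edge $\{a,b\}$. We call $s(a,b)$ the *head* of the edge.

**Lemma 11.** *Let $\{a,b\}$ and $\{a',b'\}$ be edges with heads $b$ and $b'$. Then every binary $f\in\Phi$ satisfies $f(a,a')+f(b,b')\le f(a,b')+f(b,a')$.*

*Proof.* Suppose not. Add nonnegative multiples of $u_a,u_b$ in the first variable and of $u_{a'},u_{b'}$ in the second, so that $f(a,a')=f(b,b')$ and $f(a,b')=f(b,a')$. This does not change the difference between the two sides. After the variables are confined to the two edges, the minimizers are exactly $(a,b')$ and $(b,a')$. But $s$ maps these two labelings to $(b,b')$, a contradiction. $\square$

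**Lemma 12.** *Let $f\in\Phi$ be $n$-ary. If $y\in D^n$ agrees with some minimizer of $f$ on each set of at most two coordinates, then $y$ is a minimizer.*

*Proof.* This is trivial for $n\le2$. Let $n=3$, and let $Y$ be the set of labelings satisfying the hypothesis. Suppose that $Y$ contains a labeling that does not minimize $f$, and choose such a $y$ with $f(y)$ least.

The set $S=\{a\mid(a,y_2,y_3)\in Y\}$ is closed, because it is the set of minimizers of
$$a\mapsto\min_zf(a,y_2,z)+\min_zf(a,z,y_3).$$
It contains $y_1$, and also a label $a$ for which $(a,y_2,y_3)$ minimizes $f$. Lemma 10, applied to $f(\cdot,y_2,y_3)$, gives an edge $\{y_1,b_1\}\subseteq S$ with $f(b_1,y_2,y_3)<f(y)$. By the choice of $y$, the labeling $(b_1,y_2,y_3)$ is a minimizer. We obtain $b_2$ and $b_3$ in the same way.

For two of the three indices, say 1 and 2, either both $b_i$ are heads or both $y_i$ are heads. In either case Lemma 11 gives
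$$f(y)+f(b_1,b_2,y_3)\le f(b_1,y_2,y_3)+f(y_1,b_2,y_3)=2\min f,$$
a contradiction.

For $n>3$, apply induction to the function obtained by minimizing $f$ over its $i$-th variable. This shows, for each $i$, that $y$ can be turned into a minimizer by changing coordinate $i$ alone. Now apply the ternary case to $f(\cdot,\cdot,\cdot,y_4,\dots,y_n)$, which has the same minimum as $f$. $\square$

Finally, minimize $F_3$ over the variables indexed by triples with three distinct entries. Label each remaining triple by its repeated entry. On any two triples this labeling agrees with one of $e_1,e_2,e_3$. By Lemma 12 it extends to a minimizer of $F_3$, which is a majority operation in $\mathcal C$. This proves Theorem 7.

### 3.3 Proof of theorem 8

We will choose a maximal family of subsets of the sets $B_v$ that are consistent with each other along all links. We then show that it contains a singleton at every vertex.

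**Lemma 13.** *Let $A,B$ be nonempty invariant sets, and let $\varphi:A\to B$ be an inclusion or a coordinate projection.*

*(a) If $H\lhd B$ and $\varphi^{-1}(H)\neq\emptyset$, then $\varphi^{-1}(H)\lhd A$.*

*(b) If $H\lhd A$, then $\varphi(H)\lhd\varphi(A)$.*

*(c) If $H_1,H_2,H_3\lhd B$ intersect pairwise, then they have a common element.*

*Proof.* Parts (a) and (b) are immediate for $\lhd_1$ and pass to chains. For (c), use induction on the total length of three $\lhd_1$-chains from the $H_i$ to $B$. If some $H_i=B$, there is nothing to prove. Otherwise let $H_i'$ be the successor of $H_i$ in its chain. By induction there are $x_i\in H_i'\cap\bigcap_{j\ne i}H_j$. Then $\operatorname{maj}(x_1,x_2,x_3)$ lies in every $H_i$. $\square$

By (a) and transitivity, if $H,H'\lhd B$ intersect then $H\cap H'\lhd B$.

**Large sets** A *piece* at $v$ is a set $Z$ with $Z\lhd\operatorname{dom}Q$ for some link $Q$ starting at $v$. Let $P$ be a link from $u$ to $v$. Lemma 13(a,b), applied to the two projections of $P\cap(B_u\times\operatorname{dom}Q)$, gives

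$$Z\lhd\operatorname{dom}Q,\quad PZ\ne\emptyset\quad\Longrightarrow\quad PZ\lhd\operatorname{dom}PQ. \tag{4}$$

In particular, $P\{b\}\lhd\operatorname{dom}P$ whenever $P\{b\}$ is nonempty.

Pieces $Z$ at $v$ and $Z'$ at $w$ are *compatible* if $Z\cap PZ'\ne\emptyset$ for every link $P$ from $v$ to $w$. This relation is symmetric. By (N1), the pieces $B_v$ are compatible with each other and with themselves. Extend them to a maximal family of pieces with this property, and call its members *large*.

By maximality, a piece that is compatible with itself and with all large pieces is large. Together with (4), this shows that $PZ$ is large whenever $Z$ is. In particular, $\operatorname{dom}P$ is large for every link $P$. Any two large pieces at the same vertex intersect.

**Lemma 14.** *For every link $P$, the large pieces $Z\lhd\operatorname{dom}P$ at its initial vertex have a least element $C_P$.*

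*Proof.* Let $P$ start at $v$, and put $X=\operatorname{dom}P$. Let $Z_1,Z_2\lhd X$ be large, and put $Z=Z_1\cap Z_2$. Then $Z\lhd X$. It suffices to show that $Z$ is large.

First we show that $Z$ meets $\operatorname{dom}Q$ for every link $Q$ starting at $v$. We use induction on the length of a walk defining $Q$, the empty walk being trivial. Let $Q=Q'R$, where $R$ is an arc starting at $u$. The large pieces $Q^*Z_1$ and $Q^*Z_2$ have a common element $b$. Inside $Q'\cap(X\times B_u)$, consider the three sets of pairs $(x,y)$ defined by
$$x\in Z_1,\qquad x\in Z_2,\qquad y\in R\{b\}.$$
The first two intersect by induction. Each of them meets the third by the choice of $b$. By (N2) and Lemma 13(a,c), all three have a common element. So $Z$ meets $\operatorname{dom}Q$.

Next let $Z'\lhd\operatorname{dom}P'$ be any piece compatible with both $Z_1$ and $Z_2$. Let $Q$ be a link from $v$ to its vertex. Inside $Q\cap(X\times\operatorname{dom}P')$, consider the sets defined by
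$$x\in Z_1,\qquad x\in Z_2,\qquad y\in Z'.$$
The first two intersect because $Z$ meets $\operatorname{dom}QP'$. The other pairs intersect by compatibility. Lemma 13(a,c) gives $Z\cap QZ'\neq\emptyset$, so $Z$ is compatible with $Z'$.

Hence $Z$ is compatible with all large pieces, including $Z_1$ and $Z_2$. We may therefore take $Z'=Z$, and conclude that $Z$ is compatible with itself. So $Z$ is large. $\square$

**A preorder on links** Write $W\preceq P$ if $W=APB$ or $W^*=APB$ for some links $A,B$. This is a preorder in which $P$ and $P^*$ are equivalent. Write $W\prec P$ if $W\preceq P$ and $P\not\preceq W$. The next lemma is the stability property of finite semigroups.

**Lemma 15.** *If $P\preceq PQ$, then $P=PQA$ for some link $A$. In particular, $\operatorname{dom}PQ=\operatorname{dom}P$ and $C_{PQ}=C_P$.*

*Proof.* If $P^*=APQB$, then $P=B^*Q^*P^*A^*=(B^*Q^*A)PQ(BA^*)$. So we may assume that $P=APQB$. Then $P=A^nP(QB)^n$ for all $n$. Choose $n\ge1$ such that $(QB)^{2n}=(QB)^n$. It follows that $P=P(QB)^n$. $\square$

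**Lemma 16.** *Every link $P$ satisfies $C_P\times C_{P^*}\subseteq P$.*

*Proof.* We use induction along $\prec$. So assume that the statement holds for all $W\prec P$. We first show that every link $P'\preceq P$ satisfies

$$C_{P'}\subseteq C_{P'Q}\quad\text{for all links }Q, \tag{5}$$
$$C_{P'}\subseteq P'Z\quad\text{for all large }Z, \tag{6}$$

whenever the endpoints match.

For (5) it is enough to treat a single arc $Q=R$. If $P'\preceq P'R$, use Lemma 15. Otherwise $P'R\prec P$. Take $b\in C_{(P'R)^*}$. The induction hypothesis gives $C_{P'R}\subseteq P'R\{b\}\subseteq\operatorname{dom}P'R$. Therefore
$$C_{P'R}\ \lhd\ P'(R\{b\})\ \lhd\ \operatorname{dom}P',$$
where the first relation follows from Lemma 13(a), and the second from (N2) and (4). Since $C_{P'R}$ is large, it contains $C_{P'}$.

For (6), let $Z\lhd\operatorname{dom}Q$. The piece $P'Z\lhd\operatorname{dom}P'Q$ is large, so it contains $C_{P'Q}$. Now apply (5).

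Let $w$ be the final vertex of $P$.

**Case 1:** $PQP^*\prec P$ for every link $Q$ from $w$ to $w$.

Let $y\in C_P$. By (6), the piece $P^*\{y\}\lhd\operatorname{dom}P^*$ is compatible with all large pieces. For $W=PQP^*$, inclusion (5) gives $y\in C_W\cap C_{W^*}$, so $(y,y)\in W$ by induction. Thus $P^*\{y\}$ is compatible with itself. It is therefore large and contains $C_{P^*}$, as required.

**Case 2:** $P\preceq PQ_0P^*$ for some link $Q_0$.

Lemma 15 gives $P=P(Q_0P^*A_0)$ for some link $A_0$. Let $J$ be a positive power of $Q_0P^*A_0$ with $JJ=J$. Then $P=PJ$ and $J\preceq P\preceq J$.

The piece $PC_J\lhd\operatorname{dom}P$ is large, so $C_P\subseteq PC_J$. Lemma 15, applied to $J^*P^*=P^*$, gives $C_{P^*}=C_{J^*}$. Hence it suffices to prove

$$C_J\times C_{J^*}\subseteq J. \tag{7}$$

Put $Y=\{a\mid(a,a)\in J\}$. For every $(x,z)\in J$ there is $a\in Y$ with $(x,a),(a,z)\in J$. Indeed, $J=J^n$ for all $n\ge1$, and a long $J$-path from $x$ to $z$ repeats an element. The same holds for $J^*$. Define the invariant set
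$$X=\{a\in Y\mid a\in JZ\cap J^*Z\text{ for every large }Z\text{ at }w\}.$$

This set is nonempty. The large pieces $C_{J^*}$ and $JC_J$ intersect, so there are $x\in C_{J^*}$, $z\in C_J$ and $a\in Y$ with $(x,a),(a,z)\in J$. For large $Z$, inclusion (6) gives $z\in JZ$ and $x\in J^*Z$. Hence $a\in X$.

The relation $J\cap J^*$ is an equivalence relation on $Y$, and $X$ is a union of its classes. Let $T$ consist of one representative of each class in $X$. Apply a symmetric operation $s\in\mathcal C$ of arity $|T|$ to the elements of $T$, and call the result $a_0$. (If $|T|=1$, take the identity.) Then $a_0\in X$. We claim that

$$(a_0,a_0)\in KQK^*\quad\text{for }K\in\{J,J^*\}\text{ and all links }Q\text{ from }w\text{ to }w. \tag{8}$$

Put $W=KQK^*$, so that $KW=W=WK^*$ and $W\preceq P$.

Suppose first that $W\prec P$. Since $a_0\in KC_K$, there is $b\in C_K$ with $(a_0,b)\in K$. By (5), $b\in C_W\cap C_{W^*}$, so $(b,b)\in W$ by induction. Hence $(a_0,a_0)\in KWK^*=W$.

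Now suppose that $P\preceq W$. Lemma 15, applied to $KW=W$ and to $KW^*=W^*$, gives links $A,B$ with $K=WA$ and $K^*=BW$. Put $V=K^*AK$. Then $K^*V=V=VK$, and
$$WV=WAK=K,\qquad VW=K^*AW=BWAW=BKW=K^*.$$

Let $a\in T$. Since $(a,a)\in K=WK^*V$, there is $b\in Y$ with $(a,b)\in W$ and $(b,a)\in V$. If $Z$ is large, so are $WZ$ and $V^*Z$. As $a\in X$, we get
$$a\in KWZ=WZ\qquad\text{and}\qquad a\in K^*V^*Z=V^*Z.$$
Consequently $b\in VWZ=K^*Z$ and $b\in W^*V^*Z=KZ$. So $b\in X$. Because $WK^*=W$ and $K^*V=V$, we may replace $b$ by its representative in $T$.

If $a,a'\in T$ yield the same $b$, then both $(a,a')$ and $(a',a)$ lie in $WV=K$, so $a=a'$. Thus $W$ contains the graph of a permutation of $T$. Applying $s$ to the pairs of this graph gives $(a_0,a_0)\in W$. This proves (8).

The pieces $J\{a_0\}\lhd\operatorname{dom}J$ and $J^*\{a_0\}\lhd\operatorname{dom}J^*$ are compatible with all large pieces, because $a_0\in X$. By (8), each is compatible with itself. So both are large, which gives $C_J\subseteq J\{a_0\}$ and $C_{J^*}\subseteq J^*\{a_0\}$. Since $JJ=J$, inclusion (7) follows. $\square$

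Apply Lemma 16 to the identity link $P$ at a vertex $v$. It says that $C_P$ is a singleton $\{c(v)\}$. These singletons are large, so they are compatible along every arc. This proves Theorem 8, and with it Theorems 5 and 3.

## 4 Optimality

### 4.1 Proof of corollary 4

(a) Sufficiency follows from Theorems 1 and 3. For necessity, take the minimum cut language $\{x,\ 1-x,\ \max(x-y,0)\}$ on $\{0,1\}$. It admits the uniform distribution on $\{\min,\max\}$, so BLP solves it. Every operation in its support preserves $\{0\}$, $\{1\}$ and $\le$, and hence belongs to $\mathcal L$.

(b) We use the following form of the dichotomy theorem.

**Theorem 17** ([17]). *Let $\Gamma'$ be a finite-valued core language with finitely many functions and no symmetric binary fractional polymorphism. Then there are labels $a\ne b$ and functions $u,f$, obtained from $\Gamma'$ by fixing variables, taking nonnegative weighted sums and minimizing over variables, such that $\arg\min u=\{a,b\}$ and $f(a,b)=f(b,a)<f(a,a)=f(b,b)$.*

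Suppose that BLP does not solve $\Gamma$. Then it fails on a finite sublanguage, whose support contains $\operatorname{supp}(\Gamma)$. Let $\Gamma'$ be the core of this sublanguage given by Lemma 6. By Theorem 1 and composition with $\nu$, it has no symmetric binary fractional polymorphism. Take $u$ and $f$ from Theorem 17. For large $M$, the minimizers of
$$f(x,y)+f(y,z)+f(z,x)+M(u(x)+u(y)+u(z))$$
are the non-constant triples over $\{a,b\}$.

This function admits every idempotent fractional polymorphism of $\Gamma'$. It is classical that the only idempotent operations on two elements that preserve the set of non-constant triples are projections. So (2), (3) and restriction to $\{a,b\}$ give a minor-preserving map from $\operatorname{supp}(\Gamma)$ to the projections. Together with (a), this proves sufficiency.

Conversely, a system that characterizes solvability by BLP holds in $\mathcal L$ by (a). It cannot hold for projections, since these belong to the support of every language, including languages not solved by BLP. $\square$

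### 4.2 Two examples

Theorem 3 does not extend to nested identities such as associativity.

**Example 18.** Let $D=\{0,\dots,4\}$. Let $\Gamma$ consist of $|x+y-4|$, $|x-y-2|$, and $|x-a|$ for all $a\in D$. Let $g_0(x,y)$ and $g_1(x,y)$ equal $(x+y)/2$ when this is an integer. Otherwise let them be its even and its odd neighbour, respectively.

Then $\Gamma$ admits the uniform distribution on $\{g_0,g_1\}$. Indeed, each of the affine expressions above has the same sum on the two outputs as on the two inputs. Its values on the outputs either differ by at most 1 or are consecutive even numbers, so they never have strictly opposite signs.

Suppose that a commutative and associative operation $\wedge$ lies in $\operatorname{supp}(\Gamma)$. It is idempotent because of the functions $|x-a|$. It preserves the relation $x+y=4$, so $0\wedge4=2$, and hence $0\wedge2=2\wedge4=2$. It therefore maps the minimizers $(2,0)$ and $(4,2)$ of $|x-y-2|$ to $(2,2)$, which is not a minimizer.

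The next example is essentially Kun's (see [6]). It shows that Theorem 3 fails if infinite costs are allowed. It also shows that the majority operation in Theorem 5 cannot be replaced by a 4-ary near-unanimity operation.

**Example 19.** On $\{-1,0,1\}$ consider the relations $x+y+z\ge1$ and $x+y+z\le-1$. Let $s_m$ return $1$ if the mean of its $m$ arguments is at least $1/3$, return $-1$ if it is at most $-1/3$, and return $0$ otherwise.

These symmetric idempotent operations preserve both relations. If three means sum to at least 1, then one of them is at least $1/3$. If moreover one is at most $-1/3$, then both others are at least $1/3$. The second relation is handled by changing signs. Also, $s_4$ returns $x$ whenever three of its arguments equal $x$.

However, a ternary totally symmetric polymorphism would have a single value $c$ on all arguments with underlying set $\{-1,1\}$. The three permutations of $(1,1,-1)$ give $3c\ge1$, and their negatives give $3c\le-1$.

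## 5 Caterpillar duality

A finite relational structure $\mathbb A$ has *caterpillar duality* if every structure with no homomorphism to $\mathbb A$ receives a homomorphism from a caterpillar that has none either. A caterpillar is, informally, a path of constraints with single constraints attached along it. We refer to [5] for the definition and use only the following characterization.

**Theorem 20** ([5]). *A finite structure has caterpillar duality if and only if it is homomorphically equivalent to a finite structure whose relations are preserved by the meet and join of a distributive lattice.*

**Theorem 21.** *(a) Let $\mathbb A$ be a finite structure on $D$ all of whose endomorphisms are automorphisms. Then $\mathbb A$ has caterpillar duality if and only if it has a majority polymorphism and symmetric polymorphisms of arities $2,\dots,|D|$.*

*(b) If BLP solves a finite-valued language $\{f_1,\dots,f_r\}$, then the structure $(D;\arg\min f_1,\dots,\arg\min f_r)$ has caterpillar duality.*

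*Proof.* Suppose that $\xi$ is a minor-preserving map from $\mathcal L$ to the polymorphisms of a structure $\mathbb A$ on $D$. Define a structure on $\mathcal L(D)$ by replacing each $n$-ary relation $E$ of $\mathbb A$ with
$$\{(\pi_1\mathcal A,\dots,\pi_n\mathcal A)\mid\mathcal A\in\mathcal L(E)\}.$$
These relations are preserved by union and intersection of families.

The map $a\mapsto\{S\subseteq D\mid a\in S\}$ is a homomorphism from $\mathbb A$ to this structure. In the other direction, view $v\in\mathcal L(D)$ as an operation with arguments indexed by $D$, and put $c(v)=\xi(v)((a)_{a\in D})$. Applying $\xi(\mathcal A)$ to the tuples of $E$ gives $(c(\pi_1\mathcal A),\dots,c(\pi_n\mathcal A))$, so $c$ is a homomorphism. By Theorem 20, $\mathbb A$ has caterpillar duality.

Part (b) now follows from Theorem 3. In part (a), the map (3) makes the symmetric polymorphisms idempotent, and Theorem 5 supplies $\xi$.

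For the converse in (a), transfer the median and the meets of the lattice to $\mathbb A$ along the two homomorphisms, and then apply (3). This gives a majority polymorphism and totally symmetric polymorphisms of all arities. $\square$

Combined with [9, 14], this shows that three properties coincide for finite core structures with a majority polymorphism: solvability by BLP, solvability by arc consistency, and caterpillar duality.
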